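\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Minimax and viscosity solutions of path-dependent Hamilton--Jacobi equations in Hilbert space without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar, Gomoyunov, and Keller proved existence and uniqueness of minimax and viscosity solutions for path-dependent Hamilton--Jacobi equations with a monotone and coercive operator on a compactly embedded Gelfand triple. We remove the compactness assumption. For minimax solutions we also remove coercivity, so that every maximal monotone operator and the two-dimensional Navier--Stokes system are covered. The Hamiltonian may be measurable in time and have an Osgood modulus in the path variable, and comparison holds without semi-continuity of the sub- and supersolutions. For bounded data whose moduli are uniform over all motions, we further remove the Lipschitz condition in the gradient, allowing non-convex Hamiltonians of arbitrary growth. We show that the Osgood condition is sharp and that the two adjustments we make to the compact theory are forced in every non-compact system. As an application, we prove that a zero-sum differential game for a time-delay evolution equation has a value.
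\end{abstract}

\section{Introduction}

This paper concerns the terminal-value problem for a first-order path-dependent Hamilton--Jacobi equation with a nonlinear unbounded operator $A$ on a Hilbert space $H$. Developing \cite{BK18}, Bayraktar, Gomoyunov, and Keller \cite[Theorem 3.1]{BGK} proved that this problem has a unique minimax solution when $A$ is monotone and coercive on a Gelfand triple $V\subset H\subset V^*$ with compact embedding. Their Hamiltonian is continuous, Lipschitz in the gradient, and subject to a Lipschitz-type condition in the path. Our aim is to remove compactness and to determine how far the other assumptions can be relaxed.

Minimax solutions are due to Subbotin \cite{Sub} and, in the path-dependent case, to Lukoyanov \cite{Luk}; see also \cite{GLP} and the survey \cite{GL}. For $H=\R^n$, time-measurable Hamiltonians that are Lipschitz in the gradient and locally Lipschitz in the path are treated in \cite{BaK,G26a}. Also for $H=\R^n$, uniqueness theorems for viscosity solutions with no Lipschitz condition in the gradient are proved in \cite{G26b}, and superlinear Hamiltonians from variational problems and games are studied in \cite{BK22,Kaise}. In infinite dimensions, \cite{JK} deals with Bellman equations with locally monotone operators. The papers \cite{Zhou22,TZ} need no compactness, but concern Bellman equations with linear $A$. Without path dependence, viscosity solutions \cite{CL83} for general maximal monotone $A$ were developed by Tataru \cite{Tat} and by Crandall and Lions \cite{CL94}.

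In \cite{BK18,BGK}, both existence and uniqueness rest on the compactness of certain sets $\X^L(t_0,x_0)$ of motions. This excludes parabolic equations on the whole space, wave and transport equations, and even $A=0$ if $\dim H=\infty$. Our first result, Theorem \ref{T:main}, uses only a flow property, a growth bound, and an energy inequality for the evolution generated by $A$. It allows time-measurable Hamiltonians with an Osgood modulus in the path, and its uniqueness class involves no regularity at all. We make two adjustments. The terminal function is uniformly continuous on the sets $\X^L(t_0,x_0)$, and the extrema in the definition of a minimax solution need not be attained. In the compact case the first is automatic and the second does not change the solution. In every non-compact system both are needed (Proposition \ref{P:noncompact}). The theorem also fails for every concave modulus that violates the Osgood condition (Proposition \ref{P:osgood}). The definition of a viscosity solution from \cite{BGK} needs no adjustment (Theorem \ref{T:visc}).

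Our second result, Theorem \ref{T:ext}, replaces the Lipschitz condition in the gradient by uniform continuity on balls. There is then no natural bound on the speed of motions, so we extend the minimax notion by charging a cost for high speed. In exchange, the hypotheses on the data must hold uniformly over all motions. The resulting solution is the uniform limit of minimax solutions of Lipschitz approximations. We do not prove a viscosity characterization of it, and we do not consider Hamiltonians that depend on the unknown, as in \cite{BaK}.

Existence follows Subbotin's construction of the least supersolution \cite{Sub}. Comparison uses a step-by-step procedure in the spirit of the extremal shift of Krasovskii and Subbotin \cite{KS}. Our penalty function combines Zhou's functional \cite{Zhou20}, in the form used in \cite{BGK}, with Osgood's integral; for related uniqueness conditions in the classical theory, see \cite{CIL}. The point that replaces compactness is the choice of the steps. We take each step almost as long as possible, a device familiar from ordering principles and viability theory \cite{BB,CNV}. An infinite sequence of steps would concatenate to a single pair of motions, and near this pair the admissible step length is bounded from below. Hence the terminal time is reached without passing to a limit in the solutions.

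Finally, we obtain a stability theorem, and we extend to non-compact systems the theorem of \cite{BGK} on the value of a differential game in non-anticipating strategies.

\section{Setting}

Let $H$ be a separable real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Fix $T>0$ and a non-empty set $D\subset H$, and put $\bC:=C([0,T],D)$. For $x\in C([0,T],H)$, write $\|x\|_t:=\max_{s\le t}|x(s)|$. Continuity on $[0,T]\times\bC$ refers to the pseudometric
\[
\mathbf d_\infty((t,x),(s,y)):=|t-s|+\|x(\cdot\wedge t)-y(\cdot\wedge s)\|_T .
\]
All functions of $(t,x)$ are assumed to be non-anticipative, i.e., to depend on $x$ only through $x|_{[0,t]}$.

The operator $A$ enters only through the solutions of
\begin{equation}\label{evol}
x'(t)+A(t,x(t))=f(t),\qquad x(t_0)=\xi .
\end{equation}
We therefore assume that a solution $S(\cdot\,;t_0,\xi,f)\in C([t_0,T],D)$ is given for all $t_0\in[0,T]$, $\xi\in D$, and $f\in L^1(t_0,T;H)$, with the following properties.

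\medskip
$\bH(S)$: (i) The function $x=S(\cdot\,;t_0,\xi,f)$ satisfies $x(t_0)=\xi$ and $x|_{[t_1,T]}=S(\cdot\,;t_1,x(t_1),f|_{(t_1,T)})$ for every $t_1\in[t_0,T]$.

(ii) There is $c_0\ge0$ such that every such $x$ satisfies $|x(t)|\le c_0\bigl(1+|\xi|+\int_{t_0}^t|f|\,ds\bigr)$.

(iii) For every $B>0$, there is $K_B\ge0$ with the following property. If $x=S(\cdot\,;t_0,\xi,f)$ and $y=S(\cdot\,;t_0,\xi',g)$, where $|\xi|+\|f\|_{L^1}\le B$ and $|\xi'|+\|g\|_{L^1}\le B$, then there is a function $\kappa\ge0$ with $\|\kappa\|_{L^1}\le K_B$ such that
\begin{equation}\label{energy}
|x(t)-y(t)|^2\le|x(s)-y(s)|^2+2\int_s^t\bigl((f-g,x-y)+\kappa|x-y|^2\bigr)\,dr,\qquad t_0\le s\le t\le T.
\end{equation}

\begin{remark}\label{R:examples}
Hypothesis $\bH(S)$ holds in the following cases. Note that if $\kappa=0$, then (ii) follows from (i) and (iii) by comparison with one fixed solution.

(a) \emph{The variational case.} Let $V\subset H\subset V^*$ be a Gelfand triple with $V$ separable and reflexive. The embedding need not be compact. Let $p\ge2$ and $1/p+1/q=1$. Let $A\colon[0,T]\times V\to V^*$ be weakly measurable in $t$, monotone and hemicontinuous in the second variable, and satisfy
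\[
\|A(t,v)\|_{V^*}\le a_1(t)+c_1\|v\|_V^{p-1},\qquad \langle A(t,v),v\rangle\ge c_2\|v\|_V^p,
\]
with $a_1\in L^q(0,T)$ and $c_2>0$. This is hypothesis $\bH(A)$ of \cite{BGK}. For $\xi\in D:=H$ and $f\in L^2(t_0,T;H)$, problem \eqref{evol} has a unique solution in $W_{pq}(t_0,T):=\{x\in L^p(t_0,T;V):x'\in L^q(t_0,T;V^*)\}$; see \cite[Theorem 30.A]{Zei}. Integration by parts gives \eqref{energy} with $\kappa=0$. Thus the solution map extends by continuity to $f\in L^1(t_0,T;H)$.

(b) Let $A$ be any, possibly multivalued, maximal monotone operator on $H$, let $D$ be the closure of its domain, and let $S$ be the weak solution from \cite[Chapter III]{Bre}. Again $\kappa=0$. This includes $A=0$, all linear contraction semigroups, and obstacle problems.

(c) For the Navier--Stokes system on a planar domain \cite[Chapter III]{Tem}, the usual uniqueness estimate is \eqref{energy} with $\kappa=C\|\nabla y\|_{L^2}^2$. The energy equality gives (ii) and the bound on $\|\kappa\|_{L^1}$.
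\end{remark}

Fix an integrable weight $\beta\colon[0,T]\to[1,\infty)$; the setting of \cite{BGK} corresponds to $\beta\equiv1$. Put
\[
\bar\beta:=\beta/\|\beta\|_{L^1},\qquad \rho(t,x):=\beta(t)(1+\|x\|_t).
\]

\begin{definition}
A \emph{motion} from $(t_0,x_0)\in[0,T]\times\bC$ is a path $x\in\bC$ together with a forcing $f^x\in L^1(t_0,T;H)$ such that $x=x_0$ on $[0,t_0]$ and $x=S(\cdot\,;t_0,x_0(t_0),f^x)$ on $[t_0,T]$. For $L\in[0,\infty]$, let $\X^L(t_0,x_0)$ be the set of those motions for which $|f^x(t)|\le L\rho(t,x)$ for a.e.\ $t\in(t_0,T)$. In particular, $\X^\infty(t_0,x_0)$ consists of all motions.
\end{definition}

By \eqref{energy} and Gronwall's lemma, two motions from $(t_0,x_0)$ with data bounded by $B$ satisfy
\begin{equation}\label{lip}
\|x-y\|_t\le e^{K_B}\int_{t_0}^t|f^x-f^y|\,ds .
\end{equation}
Hence $x|_{[0,t]}$ depends only on the forcing before time $t$. Motions can therefore be concatenated, and $\X^L(t,x)\subset\X^L(t_0,x_0)$ whenever $t\ge t_0$ and $x\in\X^L(t_0,x_0)$.

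A \emph{speed sequence} is a non-decreasing sequence $\bL=(L_k)_{k\ge1}$ in $[0,\infty)$. The associated cost of a motion is
\[
c^{\bL}(s,x):=\sum_{k\ge1}\bigl(|f^x(s)|-L_k\rho(s,x)\bigr)^+\in[0,\infty].
\]
For the constant sequence $(L,L,\dots)$, the cost is $0$ if $|f^x(s)|\le L\rho(s,x)$ and $\infty$ otherwise. In general,
\begin{equation}\label{speed}
|f^x(s)|\le L_k\rho(s,x)+c^{\bL}(s,x)/k,\qquad k\ge1 .
\end{equation}
The next lemma is proved in Appendix \ref{S:app}.

\begin{lemma}\label{L:motions}
Let $\bH(S)$ hold, let $\bL$ be a speed sequence, and let $B>0$. In {\rm(a)} and {\rm(b)}, $x$ is any motion from a point $(t_0,x_0)$ with $\|x_0\|_{t_0}\le B$, and $I(t):=\int_{t_0}^t|f^x|\,ds$.

{\rm(a)} There is $C=C(\bL,B)$ such that $\int_{t_0}^tc^{\bL}(s,x)\,ds\le B$ implies $\|x\|_t+I(t)\le C$.

{\rm(b)} For every $\theta>0$, there is $\tau=\tau(\bL,B,\theta)>0$ such that the conditions $t-t_0\le\tau$ and $\int_{t_0}^tc^{\bL}(s,x)\,ds\le B(1+I(t))$ imply $I(t)\le\theta$.

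{\rm(c)} For all $(t_0,x_0)$, $L<\infty$, and $e\in H$ with $|e|\le1$, there is $x\in\X^L(t_0,x_0)$ with $f^x(s)=L\rho(s,x)e$.
\end{lemma}

For $L<\infty$, part (a) shows that $\X^L(t_0,x_0)$ is bounded, so $|f^x|\le N\beta$ on this set for some $N$. Comparing with the motion with zero forcing by \eqref{lip}, we get
\begin{equation}\label{initial}
\lim_{s\downarrow t_0}\ \sup_{x\in\X^L(t_0,x_0)}\mathbf d_\infty((s,x),(t_0,x_0))=0 .
\end{equation}

An \emph{Osgood function} is a continuous non-decreasing $\omega\colon[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $\int_0^1dr/\omega(r)=\infty$. We use the following conditions on $F\colon[0,T]\times\bC\times H\to\R$ and $h\colon\bC\to\R$, where $L\in[0,\infty]$.

\medskip
$\bH(F)$: (i) The function $F(\cdot,x,z)$ is integrable for all $x$ and $z$.

(ii) There is $L_0\ge0$ such that $|F(t,x,z)-F(t,x,z')|\le L_0\rho(t,x)|z-z'|$ for all $t,x,z,z'$.

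(iii)$_L$ For every $(t_*,x_*)$, there are an Osgood function $\omega$ and a function $m\colon[0,T]\times[0,\infty)\to[0,\infty]$ such that
\begin{equation}\label{osgood}
F\bigl(t,x,\lambda(x(t)-y(t))\bigr)-F\bigl(t,y,\lambda(x(t)-y(t))\bigr)
\le m\bigl(t,\ \lambda\|x-y\|_t\,\omega(\|x-y\|_t)+\|x-y\|_t\bigr)
\end{equation}
for all $x,y\in\X^L(t_*,x_*)$, a.e.\ $t\in(t_*,T)$, and all $\lambda\ge0$. Here $m(t,r)$ is measurable in $t$ and non-decreasing in $r$, and $\int_0^Tm(t,r)\,dt\to0$ as $r\downarrow0$.

\medskip
$\bH(h)_L$: The function $h$ is uniformly continuous on every set $\X^L(t_*,x_*)$.

\medskip
Without a subscript, $\bH(F)$ and $\bH(h)$ mean that these conditions hold for every finite $L$.

\begin{remark}\label{R:compare}
In \cite{BGK}, $F$ is continuous, $\beta\equiv1$, and the condition in the path variable implies \eqref{osgood} with $\omega(r)=r$ and $m$ independent of $t$. Moreover, $h$ is continuous and the sets $\X^L(t_*,x_*)$, $L<\infty$, are compact. Thus the hypotheses of \cite[Theorem 3.1]{BGK} imply $\bH(S)$, $\bH(F)$, and $\bH(h)$.
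\end{remark}

For Hamiltonians that are not Lipschitz in $z$, we use a second set of conditions.

\medskip
$\bH^\infty$: (i) Conditions $\bH(F)$(i), $\bH(F)$(iii)$_\infty$, and $\bH(h)_\infty$ hold, and $\sup_BK_B<\infty$.

(ii) For all $R,\eps>0$, there is $\hat L\ge0$ such that, for all $t$ and $x$,
\begin{equation}\label{ucz}
|F(t,x,z)-F(t,x,z')|\le\eps\bar\beta(t)+\hat L\rho(t,x)|z-z'|,\qquad |z|,|z'|\le R.
\end{equation}

(iii) On every set $\X^\infty(t_*,x_*)$, the function $h$ is bounded and $|F(t,x,0)|$ is bounded by an integrable function of $t$.

\medskip
For example, the conditions on $F$ in $\bH^\infty$ hold for $F(t,x,z)=G(z)+(g(t,x),z)$ if $G$ is uniformly continuous on balls and $g$ is continuous, has linear growth, and satisfies $|g(t,x)-g(t,y)|\le\omega(\|x-y\|_t)$ with an Osgood function $\omega$. No convexity or growth condition is imposed on $G$.

We study the terminal-value problem
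\begin{equation}\label{TVP}
\begin{aligned}
\partial_tu(t,x)-\langle A(t,x(t)),\partial_xu(t,x)\rangle+F(t,x,\partial_xu(t,x))&=0,&&(t,x)\in[0,T)\times\bC,\\
u(T,x)&=h(x),&&x\in\bC .
\end{aligned}
\end{equation}

\section{Minimax and viscosity solutions}

This section contains the definitions and the main results. Theorems \ref{T:main} and \ref{T:ext} are proved in Section \ref{S:proof}, after the penalty function has been constructed in Section \ref{S:chain}.

\subsection{Minimax solutions}

\begin{definition}\label{D:minimax}
Let $L\in[0,\infty)$. A function $u\colon[0,T]\times\bC\to\R$ is a \emph{minimax $L$-subsolution} of \eqref{TVP} if $u(T,\cdot)\le h$ and, for all $0\le t_0\le t\le T$, $x_0\in\bC$, and $z\in H$,
\begin{equation}\label{sub}
u(t_0,x_0)\le\sup_{x\in\X^L(t_0,x_0)}\Bigl(u(t,x)+\int_{t_0}^t\bigl(F(s,x,z)-(f^x(s),z)\bigr)\,ds\Bigr).
\end{equation}
It is a \emph{minimax $L$-supersolution} if $u(T,\cdot)\ge h$ and, for the same arguments,
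\begin{equation}\label{super}
u(t_0,x_0)\ge\inf_{x\in\X^L(t_0,x_0)}\Bigl(u(t,x)+\int_{t_0}^t\bigl(F(s,x,z)-(f^x(s),z)\bigr)\,ds\Bigr).
\end{equation}
It is a \emph{minimax $L$-solution} if it is both. We omit $L$ when the property holds for some finite $L$.
\end{definition}

Definition 3.1 of \cite{BGK} requires, in addition, semi-continuity and one motion that realizes the inequality for all $t$. Every sub- or supersolution in that sense is therefore one in ours.

\begin{theorem}\label{T:main}
Assume $\bH(S)$, $\bH(F)$, and $\bH(h)$. Then every minimax subsolution of \eqref{TVP} is less than or equal to every minimax supersolution, and \eqref{TVP} has exactly one minimax solution. It is a minimax $L_0$-solution, and it is uniformly continuous on every set $[t_*,T]\times\X^L(t_*,x_*)$ with $L<\infty$.
\end{theorem}

To dispense with $\bH(F)$(ii), we replace the number $L$ by a speed sequence. This is in line with Subbotin's general characteristic inclusions \cite{Sub}. For a triple $\alpha=(z,\eps,\bL)$ with $z\in H$ and $\eps\ge0$, put
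\[
\Lambda^\pm_\alpha(s,x):=F(s,x,z)-(f^x(s),z)\pm\bigl(c^{\bL}(s,x)-\eps\bar\beta(s)\bigr).
\]
For $t_0\le t$ and a function $\phi\colon\bC\to[-\infty,\infty]$ that depends only on $x|_{[0,t]}$, put
\[
\cI^\alpha_{t_0,t}\phi(x_0):=\inf_x\Bigl(\phi(x)+\int_{t_0}^t\Lambda^+_\alpha(s,x)\,ds\Bigr),\qquad
\cS^\alpha_{t_0,t}\phi(x_0):=\sup_x\Bigl(\phi(x)+\int_{t_0}^t\Lambda^-_\alpha(s,x)\,ds\Bigr),
\]
where $x$ runs over the motions from $(t_0,x_0)$ with $\int_{t_0}^tc^{\bL}(s,x)\,ds<\infty$.

\begin{definition}\label{D:ext}
A function $u\colon[0,T]\times\bC\to\R$ is an \emph{$(R,\eps,\bL)$-subsolution} if $u(T,\cdot)\le h$ and $u(t_0,\cdot)\le\cS^{(z,\eps,\bL)}_{t_0,t}u(t,\cdot)$ for all $t_0\le t$ and $|z|\le R$. It is an \emph{$(R,\eps,\bL)$-supersolution} if $u(T,\cdot)\ge h$ and $u(t_0,\cdot)\ge\cI^{(z,\eps,\bL)}_{t_0,t}u(t,\cdot)$ for the same arguments.

We call $u$ an \emph{extended minimax subsolution} (\emph{supersolution}) if, for all $R,\eps>0$, it is an $(R,\eps,\bL)$-subsolution (supersolution) for some speed sequence $\bL$. An \emph{extended minimax solution} is both.
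\end{definition}

These properties persist when $\eps$ or the terms of $\bL$ are increased. A minimax $L$-subsolution is the same as an $(R,0,(L,L,\dots))$-subsolution for all $R$, and likewise for supersolutions. In particular, minimax solutions are extended minimax solutions.

\begin{theorem}\label{T:ext}
Assume $\bH(S)$ and $\bH^\infty$. Then every extended minimax subsolution of \eqref{TVP} is less than or equal to every extended minimax supersolution, and \eqref{TVP} has exactly one extended minimax solution. It is uniformly continuous on every set $[t_*,T]\times\X^L(t_*,x_*)$ with $L<\infty$.
\end{theorem}

\subsection{Viscosity solutions}

In this subsection, we are in the variational case of Remark \ref{R:examples}(a), $\beta\equiv1$, and $F$ is continuous. We recall the notion from \cite[Definition 3.2]{BGK}.

The class $\mathcal C^{1,1}_V([t_0,T]\times\bC)$ consists of the continuous functions $\varphi$ that have continuous path derivatives $\partial_t\varphi$ and $\partial_x\varphi$, with values in $\R$ and $H$, in the following sense. If $x(s)\in V$ for a.e.\ $s$, then $\partial_x\varphi(s,x)\in V$ for a.e.\ $s$. If $t_0\le t_1\le t$ and $x|_{(t_1,T)}\in W_{pq}(t_1,T)$, then
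\[
\varphi(t,x)-\varphi(t_1,x)=\int_{t_1}^t\bigl(\partial_t\varphi(s,x)+\langle x'(s),\partial_x\varphi(s,x)\rangle\bigr)\,ds .
\]
For $z\in V$ and $x\in\X^L(t_0,x_0)$, $L<\infty$, put $\varphi^z(t,x):=\varphi(t,x)+\int_{t_0}^t\langle A(s,x(s)),z\rangle\,ds$.

\begin{definition}
Let $L\in[0,\infty)$. A function $u\colon[0,T]\times\bC\to\R$ is a \emph{viscosity $L$-supersolution} of \eqref{TVP} if it is lower semi-continuous on all sets $[t_*,T]\times\X^{L_*}(t_*,x_*)$ with $L_*<\infty$, if $u(T,\cdot)\ge h$, and if
\begin{equation}\label{visc}
\begin{aligned}
\partial_t\varphi(t_0,x_0)&+\liminf_{\delta\downarrow0}\inf_{x\in\X^L(t_0,x_0)}\frac1\delta\int_{t_0}^{t_0+\delta}\langle A(s,x(s)),z-\partial_x\varphi(s,x)\rangle\,ds\\
&+F(t_0,x_0,\partial_x\varphi(t_0,x_0))\le0
\end{aligned}
\end{equation}
whenever $t_0<T$, $\varphi\in\mathcal C^{1,1}_V([t_0,T]\times\bC)$, $z\in V$, $\varphi(t_0,x_0)=u(t_0,x_0)$, and $\varphi^z\le u$ on $[t_0,T_0]\times\X^L(t_0,x_0)$ for some $T_0\in(t_0,T]$. \emph{Viscosity $L$-subsolutions} are defined symmetrically, with upper semi-continuity, reversed inequalities, and $\limsup\sup$. A \emph{viscosity solution} is both for some $L$.
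\end{definition}

The following is the non-compact version of \cite[Theorem 3.2]{BGK}, whose test function we use.

\begin{theorem}\label{T:equiv}
Let $\bH(F)${\rm(ii)} hold and $L<\infty$. A function that is lower {\rm(}upper{\rm)} semi-continuous on all sets $[t_*,T]\times\X^{L_*}(t_*,x_*)$ with $L_*<\infty$ is a viscosity $L$-supersolution {\rm(}$L$-subsolution{\rm)} if and only if it is a minimax $L$-supersolution {\rm(}$L$-subsolution{\rm)}.
\end{theorem}

\begin{proof}
By symmetry, it suffices to treat supersolutions. Suppose that \eqref{super} holds. Let $(\varphi,z)$ be a test pair at $(t_0,x_0)$, and put $z_0:=\partial_x\varphi(t_0,x_0)$. For small $\delta>0$, there is $x\in\X^L(t_0,x_0)$ with
\[
\varphi^z(t_0+\delta,x)-\varphi(t_0,x_0)\le u(t_0+\delta,x)-u(t_0,x_0)\le\int_{t_0}^{t_0+\delta}\bigl((f^x,z_0)-F(s,x,z_0)\bigr)\,ds+\delta^2 .
\]
The chain rule turns this into
\[
\int_{t_0}^{t_0+\delta}\bigl(\partial_t\varphi+\langle A(s,x(s)),z-\partial_x\varphi\rangle+F(s,x,z_0)\bigr)\,ds\le\int_{t_0}^{t_0+\delta}|f^x|\,|z_0-\partial_x\varphi|\,ds+\delta^2 .
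\]
Dividing by $\delta$ and using \eqref{initial}, we obtain \eqref{visc}.

Conversely, let $u$ be a viscosity $L$-supersolution. Fix $t_0<\hat t\le T$, $x_0\in\bC$, $z\in V$, and $\eps>0$. Call $(t,x)\in[t_0,\hat t\,]\times\X^L(t_0,x_0)$ good if
\[
u(t,x)+\int_{t_0}^t\bigl(F(s,x,z)-(f^x,z)-2\eps\bigr)\,ds\le u(t_0,x_0).
\]
Say that $(t',x')$ extends $(t,x)$ if $t'\ge t$ and the forcings agree on $(t_0,t)$. Starting at time $t_0$, choose good pairs $(t_n,x_n)$ such that $(t_{n+1},x_{n+1})$ extends $(t_n,x_n)$ and $t_{n+1}$ is within $1/(n+1)$ of the supremum of the times of all good extensions of $(t_n,x_n)$. Let $\bar t:=\lim t_n$. Let $\bar x\in\X^L(t_0,x_0)$ have forcing $f^{x_n}$ on each $(t_0,t_n)$ and zero after $\bar t$. By lower semi-continuity, $(\bar t,\bar x)$ is good.

Suppose that $\bar t<\hat t$, and consider at $(\bar t,\bar x)$ the function
\[
\varphi(t,x):=u(\bar t,\bar x)+\bigl(\eps-F(\bar t,\bar x,z)\bigr)(t-\bar t)+(x(t)-\bar x(\bar t),z).
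\]
The left-hand side of \eqref{visc} equals $\eps$, so $(\varphi,z)$ is not a test pair. Hence there are $t>\bar t$, arbitrarily close to $\bar t$, and $x\in\X^L(\bar t,\bar x)$ with
\[
u(t,x)<\varphi^z(t,x)=u(\bar t,\bar x)+\int_{\bar t}^t\bigl(\eps-F(\bar t,\bar x,z)+(f^x,z)\bigr)\,ds .
\]
By \eqref{initial} and continuity of $F$, such a pair is good if $t$ is close enough to $\bar t$. It extends every $(t_n,x_n)$, which contradicts the choice of $t_{n+1}$ for large $n$. Thus $\bar t=\hat t$. Letting $\eps\downarrow0$ gives \eqref{super} for $z\in V$. The right-hand side of \eqref{super} is Lipschitz in $z$ unless it is identically $-\infty$, so the inequality extends to $z\in H$ by density.
\end{proof}

Theorems \ref{T:main} and \ref{T:equiv} give the following.

\begin{theorem}\label{T:visc}
In the variational case, with or without compact embedding, let $F$ be continuous and let $\bH(F)$ and $\bH(h)$ hold with $\beta\equiv1$. Then \eqref{TVP} has exactly one viscosity solution, and it is the minimax solution.
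\end{theorem}

For a compact embedding, this recovers \cite[Theorem 3.3]{BGK} and, through \cite[Theorem 3.2]{BGK}, also \cite[Theorem 3.1]{BGK}.

\section{A penalty function and its chain rule}\label{S:chain}

Let $\omega$ be an Osgood function with $\omega(r)\ge r$, and let $\delta,\eta>0$. For $(t,w)\in[0,T]\times C([0,T],H)$, put
\[
a:=|w(t)|^2,\qquad b:=\max\{\delta^2,\|w\|_t^2\},\qquad r:=(b+a^2/b)^{1/2},
\]
and define
\[
\nu(t,w):=\eta\int_\delta^r\frac{d\sigma}{\omega(\sigma)},\qquad
\lambda(t,w):=\frac{2\eta a}{b\,r\,\omega(r)},\qquad
\zeta(t,w):=\lambda(t,w)\,w(t).
\]
When $\|w\|_t\ge\delta$, the quantity $r^2$ is the functional $\Upsilon$ of \cite{BGK}, a variant of the one introduced in \cite{Zhou20}. Note that $\zeta(t,w)$ is a continuous function of the pair $(w(t),\|w\|_t)$. Since $a\le b$ and $\sqrt b\le r\le\sqrt{2b}$, we have
\begin{gather}
|\zeta|\le2\eta/\delta,\qquad \lambda a\le\lambda\|w\|_t\,\omega(\|w\|_t)\le2\eta,\label{zeta}\\
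\nu(t,w)\ge\eta\int_\delta^{\max\{\delta,\|w\|_t\}}\frac{d\sigma}{\omega(\sigma)},\qquad \nu(t,w)\le\eta\quad\text{if }\|w\|_t\le\delta .\label{nu}
\end{gather}

\begin{lemma}\label{L:chain}
Let motions $x,y$ satisfy \eqref{energy} on $[t_0,T]$ with $\|\kappa\|_{L^1}\le K$, and put $w:=x-y$. Then
\[
\nu(t,w)\le\nu(t_0,w)+\int_{t_0}^t\bigl(f^x-f^y,\zeta(s,w)\bigr)\,ds+2\eta K,\qquad t\in[t_0,T].
\]
\end{lemma}

\begin{proof}
Regard $a$ and $b$ as functions of time. By \eqref{energy}, $a$ is continuous and of bounded variation, and $da\le2((f^x-f^y,w)+\kappa a)\,ds$ as measures. The function $b$ is continuous and non-decreasing, and it is locally constant on the open set $\{a<b\}$. Hence $(1-a^2/b^2)\,db=0$. The chain rule for continuous functions of bounded variation gives
\[
d\nu=\frac{\eta}{2r\omega(r)}\Bigl(\frac{2a}{b}\,da+\Bigl(1-\frac{a^2}{b^2}\Bigr)db\Bigr)=\frac\lambda2\,da\le\bigl((f^x-f^y,\zeta)+\kappa\lambda a\bigr)\,ds .
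\]
It remains to use \eqref{zeta}.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:ext}}\label{S:proof}

\subsection{Comparison}\label{S:comp}

We treat two cases at once: either $L<\infty$ and the hypotheses of Theorem \ref{T:main} hold, or $L=\infty$ and those of Theorem \ref{T:ext} hold. Fix $(t_*,x_*)$ and put $\X_*:=\X^L(t_*,x_*)$.

In both cases \eqref{ucz} holds, and there is $K$ such that any two motions in $\X_*$ satisfy \eqref{energy} with $\|\kappa\|_{L^1}\le K$. There are also $\mu\in L^1(t_*,T)$ and $M$ such that
\begin{equation}\label{bounds}
|F(\cdot,x,0)|\le\mu\ \text{ a.e.\ on }(t_*,T),\qquad |h(x)|+\|\mu\|_{L^1}\le M,\qquad x\in\X_* .
\end{equation}
For $L=\infty$, this is assumed. For $L<\infty$, take $N$ with $|f^x|\le N\beta$ on $\X_*$. The motions $x^j$ from $(t_*,x_*)$ with forcings $(j/n)f^x$, $0\le j\le n$, lie in $\X^N(t_*,x_*)$. By \eqref{lip}, consecutive ones are at distance at most $C/n$, with $C$ independent of $x$. For a large fixed $n$, conditions $\bH(h)_N$ and $\bH(F)$(iii)$_N$ with $\lambda=0$ give $|h(x)-h(x^0)|\le n$ and $|F(t,x,0)-F(t,x^0,0)|\le n\,m(t,C/n)$, and the last function is integrable. As $x^0$ does not depend on $x$, this proves \eqref{bounds}.

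Let $\omega$ and $m$ now be those of $\bH(F)$(iii)$_L$ for $\X_*$. We may assume that $\omega(r)\ge r$. Indeed, the Osgood condition is equivalent to $\sum_k2^{-k}/\omega(2^{-k})=\infty$, and a positive series remains divergent when its terms are truncated at $1$. So $\max\{\omega(r),r\}$ is again an Osgood function.

For a speed sequence with $L_k\le L$ for all $k$, we speak of \emph{$(R,\eps,\bL)$-sub- and supersolutions on $\X_*$} when the inequalities of Definition \ref{D:ext} hold at the points of $[t_*,T]\times\X_*$. A motion from such a point $(t_0,x_0)$ with finite cost on $(t_0,t)$ belongs to $\X_*$ once its forcing is set to zero after $t$. We always make this modification.

\begin{lemma}\label{L:comp}
For every $\eps\in(0,1]$, there are $\delta,R>0$ with the following property. If $\bL$ is a speed sequence with $L_k\le L$, and $u$ and $v$ are an $(R,\eps,\bL)$-subsolution and an $(R,\eps,\bL)$-supersolution on $\X_*$, then
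\[
u(t_0,x_0)-v(t_0,y_0)\le10\eps
\]
for all $t_0\in[t_*,T]$ and $x_0,y_0\in\X_*$ with $\|x_0-y_0\|_{t_0}\le\delta$.
\end{lemma}

It is essential that $\delta$ and $R$ do not depend on $\bL$.

\begin{proof}
Choose $\eta,r_0>0$ such that
\[
\eta(1+2K)\le\eps,\qquad \int_0^Tm(s,2\eta+2r_0)\,ds\le\eps,
\]
and $|h(x)-h(y)|\le\eps$ for all $x,y\in\X_*$ with $\|x-y\|_T\le r_0$. By the Osgood condition, there is $\delta\in(0,r_0)$ with
\begin{equation}\label{delta}
\eta\int_\delta^{r_0}\frac{d\sigma}{\omega(\sigma)}>2M+11 .
\end{equation}
Put $R:=2\eta/\delta$. Take $\hat L$ from \eqref{ucz} for these $R$ and $\eps$, and take $\nu,\zeta$ from Section \ref{S:chain}. Write
\[
c:=c^{\bL},\qquad \psi(s):=m(s,2\eta+2r_0)+7\eps\bar\beta(s),\qquad \Delta:=u(t_0,x_0)-v(t_0,y_0).
\]
Then $\int_0^T\psi\,ds\le8\eps$. Taking $z=0$ and $t=T$ in Definition \ref{D:ext} and using \eqref{bounds}, we get
\begin{equation}\label{uv}
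u\le M+1,\qquad v\ge-M-1\qquad\text{on }[t_*,T]\times\X_* .
\end{equation}
Suppose, for a contradiction, that $\Delta>10\eps$.

\emph{Step 1: good triples.} Call $(t,x,y)\in[t_0,T]\times\X^L(t_0,x_0)\times\X^L(t_0,y_0)$ good if both costs are integrable on $(t_0,t)$ and
\begin{equation}\label{good}
\Delta\le u(t,x)-v(t,y)+\int_{t_0}^t\Bigl(\psi(s)-\bigl(f^x-f^y,\zeta(s,x-y)\bigr)-\frac{c(s,x)+c(s,y)}2\Bigr)\,ds .
\end{equation}
Triples with $t=t_0$ are good. For a good triple, Lemma \ref{L:chain}, \eqref{nu}, and \eqref{uv} give
\begin{equation}\label{good2}
\Delta+\nu(t,x-y)+\frac12\int_{t_0}^t\bigl(c(s,x)+c(s,y)\bigr)\,ds\le u(t,x)-v(t,y)+9\eps\le2M+11 .
\end{equation}
All terms on the left are non-negative. By \eqref{nu}, \eqref{delta}, and \eqref{uv}, it follows that
\begin{equation}\label{good3}
\|x-y\|_t<r_0,\qquad u(t,x)\ge-M-10,\qquad v(t,y)\le M+10 .
\end{equation}
If $t=T$, then \eqref{good2} yields $\Delta\le h(x)-h(y)+9\eps\le10\eps$. Hence no good triple has $t=T$.

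\emph{Step 2: almost maximal extensions.} Say that $(t',x',y')$ extends $(t,x,y)$ if $t'\ge t$ and the corresponding forcings agree on $(t_0,t)$. Starting from a triple at time $t_0$, choose good triples $(t_n,x_n,y_n)$, $n\ge1$, each extending the previous one. We require that $t_{n+1}$ be within $1/(n+1)$ of the supremum of the times of all good extensions of the $n$th triple. Let $\bar t:=\lim t_n$.

By \eqref{good2} and Lemma \ref{L:motions}(a), the integrals $\int_{t_0}^{t_n}(|f^{x_n}|+|f^{y_n}|)\,ds$ are bounded. So there are motions $\bar x\in\X^L(t_0,x_0)$ and $\bar y\in\X^L(t_0,y_0)$ whose forcings equal $f^{x_n}$ and $f^{y_n}$ on each $(t_0,t_n)$ and vanish after $\bar t$. Every triple $(t_n,\bar x,\bar y)$ is good, and $\|\bar x-\bar y\|_{\bar t}\le r_0$.

We claim that, for some $\tau>0$ and all large $n$, the triple $(t_n,\bar x,\bar y)$ has a good extension at the time $t':=\min\{\bar t+\tau,T\}$. This gives the contradiction. Indeed, $t'=T$ is excluded by Step 1, and otherwise $t_{n+1}\ge\bar t+\tau-1/(n+1)>\bar t$ for large $n$.

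\emph{Step 3: construction of the extension.} Let $\tau>0$, and note that $t_n<t'$. Put $z:=\zeta(t_n,\bar x-\bar y)$, so that $|z|\le R$. By the sub- and supersolution properties, there are $x\in\X^L(t_n,\bar x)$ and $y\in\X^L(t_n,\bar y)$ with finite costs such that
\begin{equation}\label{step}
\begin{aligned}
u(t_n,\bar x)&\le u(t',x)+\int_{t_n}^{t'}\bigl(F(s,x,z)-(f^x,z)-c(s,x)+2\eps\bar\beta\bigr)\,ds,\\
v(t_n,\bar y)&\ge v(t',y)+\int_{t_n}^{t'}\bigl(F(s,y,z)-(f^y,z)+c(s,y)-2\eps\bar\beta\bigr)\,ds .
\end{aligned}
\end{equation}
We have $|F(s,x,z)|\le\mu(s)+\bar\beta(s)+R\hat L\rho(s,x)$. Together with \eqref{uv}, \eqref{good3}, and $\bH(S)$(ii), the first line of \eqref{step} gives
\[
\int_{t_n}^{t'}c(s,x)\,ds\le B\Bigl(1+\int_{t_n}^{t'}|f^x|\,ds\Bigr)
\]
with $B$ independent of $n$ and $\tau$. The second line gives the same bound for $y$. By Lemma \ref{L:motions}(b), $\int_{t_n}^{t'}(|f^x|+|f^y|)\,ds\to0$ as $(\tau,1/n)\to0$. The same is true for the fixed integrable functions $f^{\bar x}$ and $f^{\bar y}$. Thus \eqref{lip} yields
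\[
\|x-\bar x\|_{t'}+\|y-\bar y\|_{t'}\to0 .
\]
Put $w:=x-y$ and $\bar w:=\bar x-\bar y$. Since $\bar w$ is continuous, $(w(s),\|w\|_s)$ tends to $(\bar w(\bar t),\|\bar w\|_{\bar t})$ uniformly in $s\in[t_n,t']$. Therefore
\[
\theta:=\max_{s\in[t_n,t']}|\zeta(s,w)-z|\to0\qquad\text{as }(\tau,1/n)\to0 .
\]
So we can fix $\tau$ such that, for all large $n$ and all $s\in[t_n,t']$,
\[
\|w\|_s\le2r_0,\qquad\theta\le\tfrac12,\qquad\theta(\hat L+L_1)\bigl(\rho(s,x)+\rho(s,y)\bigr)\le\eps\bar\beta(s).
\]

\emph{Step 4: the extension is good.} Write $\zeta=\zeta(s,w)$. By \eqref{osgood} and \eqref{zeta},
\[
F(s,x,\zeta)-F(s,y,\zeta)\le m(s,2\eta+2r_0)
\]
for a.e.\ $s\in(t_n,t')$. Replacing $z$ by $\zeta$ with the help of \eqref{ucz}, and then using \eqref{speed} with $k=1$, we obtain
\begin{align*}
&F(s,x,z)-F(s,y,z)-(f^x-f^y,z)\\
&\quad\le m(s,2\eta+2r_0)-(f^x-f^y,\zeta)+2\eps\bar\beta+\theta\hat L\bigl(\rho(s,x)+\rho(s,y)\bigr)+\theta\bigl(|f^x|+|f^y|\bigr)\\
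&\quad\le m(s,2\eta+2r_0)-(f^x-f^y,\zeta)+3\eps\bar\beta+\tfrac12\bigl(c(s,x)+c(s,y)\bigr).
\end{align*}
Subtracting the two inequalities in \eqref{step} now gives
\[
u(t_n,\bar x)-v(t_n,\bar y)\le u(t',x)-v(t',y)+\int_{t_n}^{t'}\Bigl(\psi-(f^x-f^y,\zeta)-\frac{c(s,x)+c(s,y)}2\Bigr)\,ds .
\]
Combined with \eqref{good} for $(t_n,\bar x,\bar y)$, this shows that $(t',x,y)$ is good. The claim, and with it the lemma, follows.
\end{proof}

\subsection{Existence}

The next lemma is Subbotin's construction \cite{Sub} in a form that uses no topology.

\begin{lemma}\label{L:perron}
Assume $\bH(S)$ and $\bH(F)${\rm(i)}. Let $\mathfrak A$ be a set of triples $(z,\eps,\bL)$. Suppose that, for all $\alpha,\alpha'\in\mathfrak A$ and all $(t_0,x_0)$, there is a motion $x$ from $(t_0,x_0)$ for which both costs are integrable and
\begin{equation}\label{cross}
\Lambda^+_\alpha(s,x)\le\Lambda^-_{\alpha'}(s,x)\quad\text{for a.e.\ }s\in(t_0,T).
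\end{equation}
Then there is $u\colon[0,T]\times\bC\to[-\infty,\infty]$ such that $u(T,\cdot)=h$ and
\[
\cI^\alpha_{t_0,t}u(t,\cdot)\le u(t_0,\cdot)\le\cS^\alpha_{t_0,t}u(t,\cdot),\qquad\alpha\in\mathfrak A,\quad t_0\le t .
\]
\end{lemma}

\begin{proof}
The operators are monotone and reduce to the identity for $t_0=t$. By concatenation of motions, $\cI^\alpha_{t_0,t_1}\cI^\alpha_{t_1,t}=\cI^\alpha_{t_0,t}$, and likewise for $\cS^\alpha$. By \eqref{cross}, $\cI^\alpha_{t_0,t}\le\cS^{\alpha'}_{t_0,t}$.

Let $\mathcal U$ be the set of non-anticipative functions $v$ with values in $[-\infty,\infty]$ such that $v(T,\cdot)=h$ and $v(t_0,\cdot)\ge\cI^\alpha_{t_0,t}v(t,\cdot)$ for all $\alpha\in\mathfrak A$ and $t_0\le t$. It contains the function that equals $h$ at $t=T$ and $+\infty$ for $t<T$. By monotonicity, the pointwise infimum $u$ of $\mathcal U$ belongs to $\mathcal U$.

Fix $t_1$ and $\alpha'\in\mathfrak A$. Define $v(t,\cdot):=\cS^{\alpha'}_{t,t_1}u(t_1,\cdot)$ for $t\le t_1$ and $v(t,\cdot):=u(t,\cdot)$ for $t\ge t_1$. If $t_0\le t\le t_1$, then
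\[
v(t_0,\cdot)=\cS^{\alpha'}_{t_0,t}v(t,\cdot)\ge\cI^\alpha_{t_0,t}v(t,\cdot).
\]
The resulting inequality also holds for $t_1\le t_0\le t$, since $u\in\mathcal U$, and hence for $t_0\le t_1\le t$ by composition. Thus $v\in\mathcal U$, and $u\le v$ is the remaining inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:ext}]
\emph{Comparison and uniqueness.} Let $u$ be a subsolution and $v$ a supersolution, and fix $(t_*,x_*)$. For Theorem \ref{T:main}, take a finite $L$ that serves both functions and put $\bL:=(L,L,\dots)$. For Theorem \ref{T:ext}, take $L=\infty$; given $\eps$, obtain $R$ from Lemma \ref{L:comp}, and let $\bL$ be the termwise maximum of the speed sequences of $u$ and $v$ for $(R,\eps)$. In both cases, Lemma \ref{L:comp} with $t_0=t_*$ gives $u(t_*,x_*)\le v(t_*,x_*)+10\eps$ for every $\eps\in(0,1]$.

\emph{Existence in Theorem \ref{T:main}.} Let $\mathfrak A:=\{(z,0,(L_0,L_0,\dots)):z\in H\}$. Given $z,z'$, choose $e$ with $|e|\le1$ and $(e,z-z')=|z-z'|$. Take the motion with $f^x=L_0\rho(\cdot,x)e$ from Lemma \ref{L:motions}(c). Its cost vanishes, and \eqref{cross} follows from $\bH(F)$(ii).

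\emph{Existence in Theorem \ref{T:ext}.} By \eqref{ucz}, there is a speed sequence $(L_k)$ with
\[
|F(t,x,z)-F(t,x,z')|\le\bar\beta(t)/k+\tfrac12L_k\rho(t,x)|z-z'|,\qquad|z|,|z'|\le5k .
\]
Let $\mathfrak A$ consist of the triples $(z,1/n,(L_n,L_{n+1},\dots))$ with $n\ge1$ and $|z|\le n$. Let $\alpha,\alpha'$ correspond to $(z,n)$ and $(z',n')$, and put
\[
d:=|z-z'|,\qquad n_0:=\min\{n,n'\},\qquad j:=n_0+\lfloor d/4\rfloor .
\]
Then $|z|,|z'|\le n_0+d\le5j$. Take the motion with $f^x=L_j\rho(\cdot,x)e$, where $e$ is as above. Each of its two costs has at most $j-n_0\le d/4$ non-zero terms, and each term is at most $L_j\rho$. Hence
\[
\Lambda^+_\alpha-\Lambda^-_{\alpha'}\le\Bigl(\frac{\bar\beta}j+\frac{L_j\rho d}2\Bigr)-L_j\rho d+\frac{L_j\rho d}2-\frac{\bar\beta}{n_0}\le0 ,
\]
which is \eqref{cross}.

In both cases, Lemma \ref{L:perron} provides a function $u$ that satisfies all the required inequalities. It is real-valued by \eqref{bounds} and the inequalities with $z=0$ and $t=T$.

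\emph{Uniform continuity.} Fix $(t_*,x_*)$ and a finite $L'$. Use the setting of Section \ref{S:comp}, with $L=\max\{L',L_0\}$ for Theorem \ref{T:main} and $L=\infty$ for Theorem \ref{T:ext}. Lemma \ref{L:comp} with $v=u$ shows that
\begin{equation}\label{equi}
|u(t,x)-u(t,y)|\to0\quad\text{as }\|x-y\|_t\to0,\quad\text{uniformly in }t\in[t_*,T],\ x,y\in\X_* .
\end{equation}
Fix a speed sequence $\bL$ with $L_k\le L$ that serves $u$ for $R=\eps=1$. Let $x\in\X^{L'}(t_*,x_*)$ and $t_*\le t_0<t$. There is $y\in\X^L(t_0,x)$ with
\[
u(t_0,x)\le u(t,y)+\int_{t_0}^t\bigl(\mu+2\bar\beta-c^{\bL}(s,y)\bigr)\,ds .
\]
Since $|u|\le M+1$, the total cost of $y$ is at most $3M+4$. By Lemma \ref{L:motions}(b) and \eqref{lip}, $\|x-y\|_t\to0$ uniformly as $t-t_0\to0$. By \eqref{equi}, $u(t_0,x)\le u(t,x)+o(1)$ uniformly. The supersolution inequality gives the opposite bound. Together with \eqref{equi}, this proves uniform continuity with respect to $\mathbf d_\infty$.
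\end{proof}

\section{Stability}

In the next result, the approximating Hamiltonians need no regularity in the path variable, and the approximating solutions need not be unique.

\begin{theorem}\label{T:stab}
Let $u$ be the solution from Theorem \ref{T:main} and $L_0\le L<\infty$, or let $u$ be the solution from Theorem \ref{T:ext} and $L=\infty$. Put $\X_*:=\X^L(t_*,x_*)$. For each $n$, let $u_n$ be a minimax $L^{(n)}$-solution for data $(F_n,h_n)$, where $L^{(n)}\le L$ is finite and $F_n$ satisfies $\bH(F)${\rm(i)}. Suppose that $h_n\to h$ uniformly on $\X_*$ and that $(F_n-F)/\beta\to0$ uniformly on $[t_*,T]\times\X_*\times\{|z|\le R\}$ for every $R$. Then $u_n\to u$ uniformly on $[t_*,T]\times\X_*$.
\end{theorem}

\begin{proof}
Given $\eps\in(0,1]$, take $R$ from Lemma \ref{L:comp}. For large $n$, the function $u_n-\eps$ is an $(R,\eps,\bL)$-subsolution and $u_n+\eps$ is an $(R,\eps,\bL)$-supersolution on $\X_*$ for the data $(F,h)$. Here $\bL$ depends on $n$ and can be chosen to serve $u$ as well. The lemma gives $|u_n-u|\le11\eps$.
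\end{proof}

\begin{remark}
Under $\bH^\infty$, such approximations always exist. Let $\hat L_n$ be the constant in \eqref{ucz} for $R=n$ and $\eps=1/n$, and put
\[
F_n(t,x,z):=\inf_{|z'|\le n}\bigl(F(t,x,z')+\hat L_n\rho(t,x)|z-z'|\bigr).
\]
Then $F-\bar\beta/n\le F_n\le F$ for $|z|\le n$, and $F_n$ satisfies $\bH(F)$(i) and (ii). The existence part of the proof of Theorem \ref{T:main} uses only these two conditions and \eqref{bounds}, so it yields a minimax solution for $(F_n,h)$. Thus the extended minimax solution is the only possible limit of minimax solutions of Lipschitz approximations.
\end{remark}

\section{Sharpness of the hypotheses}

If $D$ is closed and all sets $\X^L(t_0,x_0)$, $L<\infty$, are relatively compact, then Theorem \ref{T:main} applies to every continuous $h$. The next proposition shows that this happens in no other case. It also shows that, without compactness, the definition of a minimax solution in \cite{BGK} has to be relaxed.

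\begin{proposition}\label{P:noncompact}
Let $\bH(S)$ hold, and suppose that some set $\X^L(t_0,x_0)$, $L<\infty$, is not relatively compact in $C([0,T],H)$. Take $N$ with $|f^x|\le N\beta$ on this set, and let $F(t,x,z):=-N\beta(t)|z|$.

{\rm(i)} There is a continuous $h$ for which \eqref{TVP} has no minimax solution.

{\rm(ii)} There is a Lipschitz $h$ for which the minimax solution satisfies $u(t_0,x_0)<h(x)$ for all $x\in\bC$. Hence no motion realizes \eqref{super} for $z=0$ and $t=T$.
\end{proposition}

\begin{proof}
We first show that every minimax subsolution $u$ satisfies
\begin{equation}\label{upper}
u(t_0,x_0)\le\hat h(\hat x)
\end{equation}
whenever $\hat h\ge h$ is Lipschitz and $\hat x$ is a motion from $(t_0,x_0)$ with $|f^{\hat x}|\le N\beta$. Extend $f^{\hat x}$ by zero to $(0,t_0)$ and put $\hat F(t,x,z):=(f^{\hat x}(t),z)$. As $\hat F\ge F$, the function $u$ is a minimax subsolution for $(\hat F,\hat h)$. Let $\hat u(t,x)$ be the value of $\hat h$ at the motion from $(t,x)$ with forcing $f^{\hat x}$. Following this motion shows that $\hat u$ is a minimax solution for $(\hat F,\hat h)$. Theorem \ref{T:main} gives $u\le\hat u$, and \eqref{upper} follows.

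There are $r>0$ and $x_n\in\X^L(t_0,x_0)$, $n\ge1$, with mutual distances at least $3r$. For (i), put $h_n(x):=-n(1-\|x-x_n\|_T/r)^+$ and $h:=\inf_nh_n$. The supports of the $h_n$ are uniformly separated, so $h$ is continuous. By \eqref{upper}, a solution would satisfy $u(t_0,x_0)\le-n$ for all $n$.

For (ii), put $h(x):=\inf_n(1/n+\|x-x_n\|_T)$. This function is Lipschitz and strictly positive, whereas $u(t_0,x_0)\le\inf_nh(x_n)=0$ by \eqref{upper}.
\end{proof}

\begin{remark}
Boundedness of $h$ cannot replace uniform continuity. Let $H=D=\ell^2$ with orthonormal basis $(e_n)$, and let $A=0$, $T=2$, $\beta\equiv1$, and $F=-|z|$. Let $x_n$ be the motion from $(0,0)$ with forcing $e_1/n$ on $(0,1)$ and $e_n$ on $(1,2)$. The function $h(x):=-\sup_{n\ge3}(1-n\|x-x_n\|_T)^+$ is bounded and continuous, and it vanishes on all paths that vanish on $[0,1]$. So every minimax solution has $u(1,0)=0$, while $u(1,x_n)\le-1$ by \eqref{upper}. Thus it is discontinuous on $[0,T]\times\X^1(0,0)$.
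\end{remark}

The Osgood condition is sharp already in dimension one. The example uses the classical link between non-uniqueness for ordinary differential equations and for transport equations (cf.\ \cite{CL83}).

\begin{proposition}\label{P:osgood}
Let $\omega$ be continuous, concave, non-decreasing, and positive on $(0,\infty)$, with $\omega(0)=0$ and $\int_0^1dr/\omega(r)<\infty$. Let $H=D=\R$, $A=0$, $\beta\equiv1$, and
\[
\gamma(\xi):=\tfrac12\operatorname{sgn}(\xi)\,\omega(|\xi|\wedge1),\qquad F(t,x,z):=\gamma(x(t))z,\qquad h(x):=x(T).
\]
Then $F$ is continuous and satisfies $\bH(F)${\rm(i)}, {\rm(ii)}, and \eqref{osgood} with this $\omega$ and $m(t,r)=r$. Problem \eqref{TVP} has more than one minimax solution, and none of them is continuous on $[0,T]\times\X^1(0,0)$.
\end{proposition}

\begin{proof}
The properties of $F$ follow from $|\gamma|\le B:=\omega(1)/2$ and $|\gamma(\xi)-\gamma(\xi')|\le\omega(|\xi-\xi'|)$. For $\xi\ne0$, the equation $X'=\gamma(X)$ has a unique forward solution $X(s,\xi)$ starting at $\xi$. The limit $\sigma(s):=\lim_{\xi\downarrow0}X(s,\xi)$ satisfies $\int_0^{\sigma(s)}d\xi/\gamma(\xi)=s$, so it is positive for $s>0$. Each of the choices $X(\cdot,0):=0$, $\sigma$, or $-\sigma$ makes $X$ a semiflow. Following its trajectories shows that $X(T-t,x(t))$ is a minimax $B$-solution. This gives three solutions.

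Let $u$ be any minimax solution, and let $\xi_0>0$. Take a bounded Lipschitz function $\gamma_1\le\gamma$ with $\gamma_1=\gamma$ on $[\xi_0,\infty)$, and denote its flow by $X_1$. The Hamiltonian $F_1(t,x,z):=\min\{\gamma_1(x(t))z,Bz\}$ satisfies $\bH(F)$ and $F_1\le F$. Hence $u$ is a minimax supersolution for $(F_1,h)$.

The function $u_1(t,x):=X_1(T-t,x(t))$ is a minimax subsolution for these data. Indeed, for $z\ge0$ take the motion that follows $X_1$, and for $z<0$ take $f^x\equiv B$. In both cases the integrand in \eqref{sub} vanishes and $u_1$ does not decrease along the motion. Theorem \ref{T:main} gives $u\ge u_1$, so $u(t,x)\ge X(T-t,\xi_0)\ge\sigma(T-t)$ when $x(t)=\xi_0$. Thus $u(t,x)\ge\sigma(T-t)$ for $x(t)>0$. By symmetry, $u(t,x)\le-\sigma(T-t)$ for $x(t)<0$. This proves the discontinuity.
\end{proof}

\begin{remark}
In Theorem \ref{T:main}, one cannot simply replace $\bH(F)$(ii) by \eqref{ucz}, even if extended solutions are admitted. Let $H=D=\R$, $A=0$, $F=-z^2$, and $h(x)=-x(T)^4$. An extended minimax subsolution $u$ is also one for the larger data $nz+n^2/4$ and $\max\{h,-(nT)^4\}$. These satisfy $\bH^\infty$, and their solution is obtained by following $f^x\equiv n$. Theorem \ref{T:ext} gives $u(0,0)\le n^2T/4-(nT)^4$ for all $n$, which is impossible.
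\end{remark}

\section{Applications to differential games}

Let $\beta\equiv1$, and let $P$ and $Q$ be compact topological spaces. As in \cite[Section 7]{BGK}, let $(g,\ell)\colon[0,T]\times\bC\times P\times Q\to H\times\R$ satisfy the following.

\medskip
$\bH(g,\ell)$: The functions $g$ and $\ell$ are continuous, and $|g(t,x,p,q)|\le L_0(1+\|x\|_t)$. On every set $\X^L(t_*,x_*)$, $L<\infty$, they are Lipschitz in $x$ with respect to $\|\cdot\|_t$, uniformly in $t\ge t_*$, $p$, and $q$.

\medskip
For measurable controls $a\colon[t_0,T]\to P$ and $b\colon[t_0,T]\to Q$, the iteration in the proof of Lemma \ref{L:motions}(c) yields a motion $x\in\X^{L_0}(t_0,x_0)$ with $f^x(s)=g(s,x,a(s),b(s))$. It is unique by \eqref{lip} and Gronwall's lemma. Put
\begin{gather*}
J(t_0,x_0,a,b):=\int_{t_0}^T\ell(s,x,a(s),b(s))\,ds+h(x),\\
v_+(t_0,x_0):=\sup_{\mathfrak b}\inf_aJ(t_0,x_0,a,\mathfrak b[a]),\qquad
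v_-(t_0,x_0):=\inf_{\mathfrak a}\sup_bJ(t_0,x_0,\mathfrak a[b],b).
\end{gather*}
Here $\mathfrak a$ and $\mathfrak b$ are non-anticipating strategies: they map controls that agree a.e.\ on $[t_0,t]$ to controls that agree a.e.\ on $[t_0,t]$, for every $t$. Define
\[
F_+:=\min_{p\in P}\max_{q\in Q}\bigl(\ell+(g,z)\bigr),\qquad F_-:=\max_{q\in Q}\min_{p\in P}\bigl(\ell+(g,z)\bigr).
\]
Both satisfy $\bH(F)$ with $\omega(r)=r$. The next theorem extends \cite[Theorem 7.1]{BGK}.

\begin{theorem}
Assume $\bH(S)$, $\bH(g,\ell)$, and $\bH(h)$. Then $v_\pm$ is the minimax solution of \eqref{TVP} with $F=F_\pm$. In particular, the game has a value if $F_+=F_-$.
\end{theorem}

\begin{proof}
We treat $v_+$; the case of $v_-$ is symmetric. The function $v_+$ is finite because $h$ and $\ell$ are bounded on each set $\X^{L_0}(t_0,x_0)$. We use two known facts. The first is the dynamic programming principle
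\begin{equation}\label{dpp}
v_+(t_0,x_0)=\sup_{\mathfrak b}\inf_a\Bigl(v_+(t,x)+\int_{t_0}^t\ell(s,x,a(s),\mathfrak b[a](s))\,ds\Bigr),
\end{equation}
where $x$ is the motion generated by $(a,\mathfrak b[a])$. Its proof uses only concatenation of controls and strategies; see \cite{ES} and \cite[Proposition 7.1]{BGK}. The second is \cite[Proposition 7.3]{BGK}: a continuous function on a product of two compact spaces has, for every $\eps>0$, an $\eps$-maximizer in the second variable that is a Borel function of the first.

Fix $t_0<t$, $x_0$, $z$, and $\eps>0$, and put $G:=\ell+(g,z)$. For each $y\in\bC$, choose Borel maps $p_y(s)$ and $q_y(s,p)$ such that, for all $s$, $p$, and $q$,
\[
G(s,y,p_y(s),q)\le F_+(s,y,z)+\eps,\qquad G(s,y,p,q_y(s,p))\ge F_+(s,y,z)-\eps .
\]
Take a partition $t_0=s_0<\dots<s_k=T$. For $x\in\X^{L_0}(t_0,x_0)$, let $x^i$ be the motion from $(s_i,x)$ with zero forcing. By \eqref{lip}, if the partition is fine enough, then $|G(s,x,p,q)-G(s,x^i,p,q)|\le\eps$ for all such $x$, all $p,q$, and $s\in[s_i,s_{i+1}]$. The same bound then holds for $F_+$.

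Define a non-anticipating strategy recursively by $\mathfrak b[a](s):=q_{x^i}(s,a(s))$ on $[s_i,s_{i+1})$, where $x$ is the motion constructed up to time $s_i$. For every $a$, the resulting motion satisfies $\ell\ge F_+(s,x,z)-(f^x,z)-3\eps$. By \eqref{dpp}, inequality \eqref{super} holds up to $3\eps T$.

Conversely, given any strategy $\mathfrak b$, define a control recursively by $a(s):=p_{x^i}(s)$ on $[s_i,s_{i+1})$. This is possible because $\mathfrak b$ is non-anticipating. Then $\ell\le F_+(s,x,z)-(f^x,z)+3\eps$, and \eqref{dpp} gives \eqref{sub} up to $3\eps T$. Hence $v_+$ is a minimax $L_0$-solution, and Theorem \ref{T:main} applies.
\end{proof}

\appendix
\section{Proof of Lemma \ref{L:motions}}\label{S:app}

By $\bH(S)$(ii), there is $C_1$, depending only on $c_0$ and on a bound for $\|x_0\|_{t_0}$, such that
\begin{equation}\label{growth}
1+\|x\|_t\le C_1(1+I(t)).
\end{equation}

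(a) By \eqref{speed} with $k=1$ and \eqref{growth}, $I(s)\le B+C_1L_1\int_{t_0}^s\beta\,(1+I)\,dr$ for $s\le t$. Gronwall's lemma bounds $I(t)$, and \eqref{growth} then bounds $\|x\|_t$.

(b) By \eqref{speed} and \eqref{growth}, for every $k$,
\[
I(t)\le\Bigl(C_1L_k\int_{t_0}^t\beta\,ds+\frac Bk\Bigr)(1+I(t)).
\]
Choose first $k$ and then $\tau$ so that the first factor is at most $\theta/(1+\theta)$.

(c) Let $x^0$ be the motion from $(t_0,x_0)$ with zero forcing, and let $x^{n+1}$ be the one with forcing $L\rho(\cdot,x^n)e$. By \eqref{growth} and induction, $1+\|x^n\|_t\le C_1\exp\bigl(C_1L\int_{t_0}^t\beta\,ds\bigr)$. So the forcings are bounded in $L^1$, and \eqref{lip} gives
\[
\|x^{n+1}-x^n\|_t\le C_2\int_{t_0}^t\beta(s)\,\|x^n-x^{n-1}\|_s\,ds
\]
with $C_2$ independent of $n$. Iterating, we get $\sum_n\|x^{n+1}-x^n\|_T<\infty$. Hence the forcings converge in $L^1$. By \eqref{lip}, the $x^n$ converge uniformly to the motion $x$ with the limiting forcing, and this forcing equals $L\rho(\cdot,x)e$. \qed

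\end{document}
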